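\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Lb}{\overline{L}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{question}{Question}

\title{From pre-laminations to foliated planes\\ with saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the pre-laminations of the circle induced at infinity by a foliation of the plane with prong singularities. Saddle connections are unrestricted, and a leaf may carry infinitely many singular points. We also classify, by families of planar trees, all the foliations inducing a given pre-lamination. This extends a theorem of Bonatti and Marty on foliations without connections. The correspondence cannot be made equivariant: we give an action of a finitely generated group on the circle which preserves the pre-lamination of a non-singular foliation and does not extend to the foliated disc.
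\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the questions and earlier work}

Call \emph{prong foliation} a foliation $\FF$ of the plane whose singular points, if any, are $k$-prongs with $k\geq3$. Mather \cite{Ma} and Bonatti \cite{Bo} attach to it a circle at infinity. Each non-singular leaf, and each face of a singular leaf, joins two points of this circle. These pairs do not cross, and they form the \emph{end pre-lamination} $L_\FF$.

\begin{question}\label{q1}
Which pre-laminations come from a prong foliation, and which foliations give the same one?
\end{question}

The classical results describe foliations through their leaves rather than through a circle. Kaplan \cite{Ka} classified the non-singular ones, Boothby \cite{Boo} studied those with multiple saddle points, and Gabai and Kazez \cite{GK} related laminations of the plane to order trees. Barthelm\'e, Bonatti and Mann \cite{BBM} solved the analogue of Question~\ref{q1} for pairs of transverse foliations with at most one singular point per leaf.

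For a single foliation, the closest work is that of Bonatti and Marty \cite[Theorems 1 and 3]{BM}. They answer Question~\ref{q1} for foliations without saddle connections. They point out that their theorem fails when connections are allowed, and they suggest that a more complicated version may exist when each leaf has finitely many singular points. We answer Question~\ref{q1} with no restriction on the leaves. The condition we obtain is in fact shorter than theirs.

They also raise the following problem \cite[Question 2]{BM}.

\begin{question}\label{q2}
When does a group action on the circle which preserves $L_\FF$ extend to an action on the disc which preserves $\FF$?
\end{question}

For the pairs of foliations of \cite{BBM}, every action extends. We show that for one foliation there are obstructions, even without singular points.

\subsection{Statement of the results: realization and classification}

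Let $D$ be the open unit disc. We identify a pair of points of $S^1$ with the open Euclidean \emph{chord} joining them. A \emph{pre-lamination} $L$ is then a set of pairwise disjoint chords, called its leaves. A \emph{complementary region} is a connected component of $D$ minus the leaves. A \emph{gap} is the closure in $\Db$ of a complementary region with non-empty interior. A gap is
\begin{itemize}
\item a \emph{shell} if exactly one of its boundary chords, the \emph{root}, is not a leaf;
\item a \emph{star} if all its boundary chords are leaves.
\end{itemize}
These terms come from \cite{BM}, but here a star may have infinitely many boundary chords. It may even meet $S^1$ in a Cantor set.

\begin{maintheorem}\label{A}
A pre-lamination $L$ is the end pre-lamination of a prong foliation if and only if the following hold.
\begin{itemize}
\item[(P1)] The endpoints of the leaves are dense in $S^1$, and at most countably many leaves end at any given point.
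\item[(P2)] Every complementary region has non-empty interior, and every gap is a shell or a star.
\item[(P3)] No leaf bounds two stars.
\item[(P4)] If a sequence of distinct shells converges to a chord, so do their roots.
\end{itemize}
The foliation can then be chosen with $3$-prong singularities only.
\end{maintheorem}

There is no condition on the way stars accumulate. Their accumulation only restricts which foliations induce $L$, as we now explain.

A singular leaf is a tree, and its faces give the boundary chords of a star. A \emph{spine} of a star is a planar tree whose faces are labelled, in cyclic order, by the boundary chords of the star (see Section~\ref{s.spines}). Two boundary chords are \emph{paired} by the spine if their faces share an edge. When distinct gaps converge to a chord, all but finitely many of them have two \emph{long chords}, and their other boundary chords are short (Lemma~\ref{thin}). A \emph{system of spines} is the choice of a spine for each star. It is \emph{admissible} if, in every sequence of distinct stars converging to a chord, the two long chords are eventually paired.

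\begin{maintheorem}\label{B}
Let $L$ satisfy (P1)--(P4). Consider the prong foliations with end pre-lamination $L$, up to homeomorphisms of $\Db$ equal to the identity on $S^1$. Taking singular leaves gives a bijection from this set onto the set of admissible systems of spines of $L$.
\end{maintheorem}

For instance, ideal quadrilaterals may flatten onto a leaf along two opposite boundary chords. This is excluded in \cite{BM}. Here it is allowed, and it forces a saddle connection in all but finitely many of these quadrilaterals.

\begin{maincorollary}\label{C}
Let $L$ satisfy (P1)--(P4).
\begin{enumerate}
\item The foliation inducing $L$ is unique, in the sense of Theorem~\ref{B}, if and only if every star is a triangle.
\item A foliation inducing $L$ has finitely many singular points on each leaf if and only if every star has finitely many boundary chords.
\item $L$ is induced by a foliation without saddle connections if and only if every star has finitely many boundary chords and, in every sequence of distinct stars converging to a chord, the long chords are eventually consecutive. That foliation is then unique among those without connections.
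\end{enumerate}
\end{maincorollary}

The last item is the theorem of Bonatti and Marty. We do not use it in our proofs.

\subsection{Statement of the results: group actions}

By Theorem~\ref{B}, a homeomorphism of $S^1$ extends to a homeomorphism of $\Db$ preserving $\FF$ exactly when it preserves $L_\FF$ and the spines. Indeed, one can extend it arbitrarily and compare $\FF$ with its image. So when $\FF$ is non-singular, every action of a free group preserving $L_\FF$ extends. This fails for other groups.

\begin{maintheorem}\label{Dthm}
There are a non-singular foliation $\FF$ and a finitely generated group $G$ of orientation preserving homeomorphisms of $S^1$, preserving $L_\FF$, whose action does not extend to an action on $\Db$ by homeomorphisms preserving $\FF$.
\end{maintheorem}

We do not give a general criterion for Question~\ref{q2}.

\paragraph{Methods.} The necessity of our conditions follows the approach of \cite{BM}; Lemmas~\ref{thin} and~\ref{limit} are adapted from that paper. For the converse, \cite{BM} embeds the leaf space into that of a universal foliation. We instead collapse the gaps and apply Moore's theorem. This device is classical for laminations; see \cite{SS} for a recent use in the measured setting. Most of our work consists in choosing the collapse so that the quotient has foliated charts. For uniqueness we build the conjugacy strip by strip, in the spirit of Kaplan.

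\section{Preliminary notions}

This section fixes the terminology for foliations and their circle at infinity, and gives two elementary lemmas on gaps.

\subsection{Prong foliations: terminology}

A \emph{half-box} is the rectangle $[-1,1]\times[0,1]$ with its horizontal plaques. Its \emph{bottom} is $[-1,1]\times\{0\}$. A \emph{$k$-prong box}, $k\geq2$, is made of $k$ half-boxes indexed by $\ZZ/k\ZZ$, where for $0\leq u\leq1$ the point $(u,0)$ of each half-box is glued to the point $(-u,0)$ of the next one. The bottoms form a single plaque.

In a prong foliation $\FF$ of $D$, each point is the centre of such a box, and it is singular if $k\geq3$. Leaves continue through singular points. A \emph{strand} is a leaf of the restriction of $\FF$ to $D\setminus\Sing(\FF)$. A \emph{transversal} is an arc in $D\setminus\Sing(\FF)$ topologically transverse to $\FF$. We use three classical facts.

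\begin{itemize}
\item[(F1)] By the Euler--Poincar\'e formula \cite[Expos\'e 5]{FLP}, no leaf contains a simple closed curve, and a transversal meets each leaf at most once. So a non-singular leaf is a properly embedded line. A singular leaf is a properly embedded locally finite tree whose edges are strands. There are at most countably many singular leaves.

\item[(F2)] Each component of the complement of a singular leaf is bounded by a properly embedded line in that leaf, called a \emph{face}. An edge lies in exactly two faces, and two faces share at most one edge.

\item[(F3)] The union of the strands meeting a transversal $\sigma$, called the \emph{strip} of $\sigma$, is homeomorphic to $\RR\times\sigma$, the strands being the sets $\RR\times\{x\}$ \cite{HR}.
\end{itemize}

A \emph{line} of $\FF$ is a non-singular leaf or a face. Its \emph{sides} are the two components of its complement. A side is \emph{free} if it is disjoint from the leaf containing the line. Thus a non-singular leaf has two free sides and a face has one. Any compact segment of a line is the bottom of a half-box on a given free side.

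\subsection{The circle at infinity}

A \emph{ray} is a proper embedding of $[0,+\infty)$ in a leaf. It is \emph{non-singular} if it avoids the singular points.

\begin{theorem}[\cite{Ma}, {\cite[Theorem 3]{Bo}}]
Given a prong foliation of $\RR^2$, there is an identification of $\RR^2$ with $D$, unique up to a homeomorphism of $\Db$, such that:
\begin{itemize}
\item[(C1)] every non-singular ray converges to a point of $S^1$;
\item[(C2)] at most countably many germs of such rays converge to a given point;
\item[(C3)] every non-empty open arc contains the limits of uncountably many such germs.
\end{itemize}
\end{theorem}

A \emph{foliation of the disc} will be a prong foliation of $D$ satisfying (C1)--(C3). These are the foliations meant in Theorems~\ref{A}, \ref{B} and~\ref{Dthm}. By (C3), the endpoints of the non-singular leaves are dense. We also need to control rays passing through infinitely many singular points.

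\begin{lemma}
In a foliation of the disc, every ray converges to a point of $S^1$. Distinct ends of a leaf have distinct limits, and two distinct leaves have at most one limit point in common.
\end{lemma}

\begin{proof}
The accumulation set of a ray $\rho$ is a connected subset of $S^1$. Suppose that it contains an open arc. Take two rays in other leaves, ending at distinct points $\alpha,\beta$ of this arc, and join them by a compact arc to form a properly embedded line. The ray $\rho$ eventually stays on one side of that line. So it accumulates in only one of the two closed arcs bounded by $\alpha$ and $\beta$, a contradiction.

If one of the other assertions failed, there would be a Jordan curve made of one or two points of $S^1$ and of one or two lines contained in leaves. Its interior would contain uncountably many non-singular leaves, all ending at these points. This contradicts (C2).
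\end{proof}

So each line $f$ has two distinct endpoints, and we write $\hat f$ for the chord joining them. Distinct lines have disjoint chords, and $L_\FF$ is the set of these chords. Each side of $f$ is adjacent to an open arc of $S^1$, called \emph{its arc}, and so corresponds to a side of $\hat f$. For lines in three distinct leaves, $g$ separates $f_0$ from $f_1$ if and only if $\hat g$ separates $\hat f_0$ from $\hat f_1$.

\subsection{Gaps and their limits}

Let $L$ be a pre-lamination with dense endpoints. Let $\Lb$ be the set of chords which are leaves or limits of leaves. A complementary region is convex, and if its interior is empty it is a chord of $\Lb\setminus L$. There are at most countably many gaps. Each is the convex hull of a closed nowhere dense subset of $S^1$, and its boundary chords belong to $\Lb$. On each of its sides, a chord of $\Lb$ either bounds a gap or is accumulated by leaves. In particular, a boundary chord of a gap which is not a leaf is accumulated from outside the gap.

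\begin{lemma}\label{thin}
Suppose that distinct gaps $\Delta_n$ converge in the Hausdorff topology. The limit is a point of $S^1$ or the closure of a chord $\gamma$. In the second case, two boundary chords of $\Delta_n$, the \emph{long chords}, converge to $\gamma$, and the lengths of the others tend uniformly to $0$.
\end{lemma}

\begin{proof}
The limit is the convex hull of the limit of the sets $\Delta_n\cap S^1$. It has empty interior, since the areas of the $\Delta_n$ tend to $0$. So $\Delta_n\cap S^1$ converges to one or two points. In the second case exactly two boundary chords join the two clusters.
\end{proof}

\subsection{Spines}\label{s.spines}

A \emph{planar tree} is a locally finite tree with a cyclic order on the edges at each vertex. We require at least one vertex, and all vertices have valence at least $3$. Edges are compact or half-infinite. Such a tree embeds properly in the oriented plane, so it has faces as in (F2), and they are cyclically ordered.

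A \emph{spine} of a star $\Sigma$ is a planar tree together with a bijection, preserving the cyclic orders, from its faces to the boundary chords of $\Sigma$. Isomorphic spines are identified.

\begin{lemma}\label{trivalent}
Any two boundary chords of a star are paired by some trivalent spine.
\end{lemma}

\begin{proof}
Enumerate the boundary chords as $s_1,s_2,\dots$, starting with the two given ones. Begin with the tripod with faces $s_1,s_2,s_3$ in the correct cyclic order. Suppose that a tree with faces $s_1,\dots,s_n$ is built. The chord $s_{n+1}$ lies between two consecutive ones, and these share a half-infinite edge. Put a new vertex on this edge. Replace the part beyond it by two half-infinite edges enclosing a new face $s_{n+1}$.

Each edge is modified at most once, so the process has a limit. It is a trivalent planar tree whose faces are the $s_n$, in the correct cyclic order. The faces $s_1$ and $s_2$ keep a common edge at the first vertex.
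\end{proof}

Suppose that $L$ satisfies (P2) and is given a system of spines. Two boundary chords of a gap form a \emph{passage} if the gap is a shell and one of them is the root, or if the gap is a star and they are paired. Then (P4) and admissibility together amount to the following property.
\begin{itemize}
\item[$(*)$] In every sequence of distinct gaps converging to a chord, the long chords eventually form a passage.
\end{itemize}

\section{From foliation to pre-lamination}

In this section $\FF$ is a foliation of the disc and $L=L_\FF$. We show that the conditions of Theorems~\ref{A} and~\ref{B} are necessary.

\subsection{Singular leaves and stars}

\begin{lemma}\label{star}
The chords of the faces of a singular leaf $T$ are the boundary chords of a star $\Sigma(T)$, which lies on their non-free sides. The tree $T$ is a spine of $\Sigma(T)$.
\end{lemma}

\begin{proof}
The arcs of the free sides of the faces are pairwise disjoint, and are cyclically ordered as the faces. Any other leaf lies in one of these sides, so its limit points lie in the closure of the corresponding arc. By (C3), the union of the arcs is dense. The convex hull of the complement of this union is therefore bounded exactly by the chords of the faces, and no leaf of $L$ meets its interior.
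\end{proof}

\subsection{Monotonous sequences of lines}

Chords $\gamma_n\neq\gamma$ converge \emph{monotonously} to a chord $\gamma$ if they converge to it and $\gamma_{n+1}$ separates $\gamma_n$ from $\gamma$. A sequence of distinct chords of $L$ converging to $\gamma$ has such a subsequence. A monotonous sequence contains the chords of at most two faces of a given singular leaf. So after a further extraction, the corresponding lines lie in distinct leaves.

\begin{lemma}\label{limit}
Let $f_n$ be lines in distinct leaves whose chords converge monotonously to a chord $\gamma$. Let $W_n$ be the side of $f_n$ facing away from $\gamma$, and let $W=\bigcup W_n$. The frontier $\partial W$ of $W$ in $D$ is a non-empty disjoint union of lines, with the following properties.
\begin{enumerate}
\item If $\gamma\in L$, then $\partial W$ is the line with chord $\gamma$. Otherwise $\gamma$ is the root of a shell, lying on the side opposite to the $\hat f_n$, and the chords of the lines in $\partial W$ are the other boundary chords of this shell.
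\item Each line $g\subset\partial W$ has $W$ on a free side. Every transversal starting from $g$ on that side meets $f_n$ for $n$ large, at points converging to its starting point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the closed arc cut off by $\gamma$ on the side opposite to the $\hat f_n$. The set $W_{n+1}$ contains $W_n$ and the whole leaf of $f_n$. So $W$ is open, connected and a union of leaves, and each of these leaves lies in some $W_n$. None of them has a limit point in the interior of $I$. Hence $W\neq D$ by (C3).

Let $x\in\partial W$. The set $W$ is connected and disjoint from the leaf of $x$. So it lies in a free side of a line $g$ of that leaf, and $x\in g$. Let $\sigma$ be a transversal starting from $g$ on that side. Take a half-box whose bottom contains $x$ and $\sigma(0)$ in its interior. It contains plaques of $W$ arbitrarily near the bottom, so $\sigma(y)\in W$ for arbitrarily small $y>0$.

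Fix such a $y$. For $n$ large, $\sigma(y)\in W_n$, whereas $\sigma(0)\notin\overline{W_n}$. So $f_n$ meets $\sigma$ at a single point between them, and $\sigma$ stays in $W_n$ from that point to $\sigma(y)$. This proves item~2. It also shows that $g\subset\partial W$ and that $W$ contains a one-sided neighbourhood of $g$. The lines $g$ so obtained lie in distinct leaves, so they are disjoint.

For each such $g$, let $C_g$ be the union of $g$ and of its side disjoint from $W$, and let $I_g$ be the closure of the arc of that side. The $C_g$ are pairwise disjoint, and the $I_g$ lie in $I$ and have disjoint interiors. Moreover $D\setminus W=\bigcup C_g$. Indeed, a path from a point outside $\overline W$ to $W$ first meets $\overline W$ on some $g$, and it must arrive there from $C_g$.

Every leaf with a limit point in the interior of $I$ thus lies in some $C_g$. By (C3), $\bigcup I_g$ is dense in $I$. If there is only one line $g$, then $I_g=I$ and $\hat g=\gamma$.

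Otherwise, remove from $I$ the interiors of the $I_g$ and take the convex hull. It has non-empty interior and is bounded by $\gamma$ and the chords $\hat g$. Every line lies in some $W_n$ or in some $C_g$. So its chord misses the interior of this hull and differs from $\gamma$. Hence $\gamma\notin L$, and the hull is a shell with root $\gamma$.
\end{proof}

We will often apply the lemma as follows. Let $\sigma$ be a transversal starting from a line $f$ on a free side. Take non-singular leaves $f_n$ through points of $\sigma$ tending monotonously to $\sigma(0)$. Their chords are nested and lie between $\hat f_1$ and $\hat f$, so they converge monotonously to a chord. Clearly $f\subset\partial W$. Hence:
\begin{itemize}
\item[$(\dagger)$] On a free side of a line $f$, the chord $\hat f$ is accumulated by leaves of $L$ or bounds a shell.
\end{itemize}

\subsection{The conditions are necessary}

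\begin{proposition}\label{necessary}
The pre-lamination $L_\FF$ satisfies (P1)--(P4). Its stars are exactly the $\Sigma(T)$, and the singular leaves form an admissible system of spines.
\end{proposition}

\begin{proof}
There are at most countably many faces, so (P1) follows from (C2) and (C3).

By Lemma~\ref{limit}, a chord of $\Lb\setminus L$ is accumulated on one side and is the root of a shell on the other. So no complementary region is a single chord, and a gap having a boundary chord outside $L$ is a shell. This gives (P2).

Let $\hat f$ bound a star. By $(\dagger)$, the corresponding side of $f$ is not free. So $f$ is a face of a singular leaf $T$, and the star is $\Sigma(T)$. Every line has a free side, whence (P3).

It remains to prove $(*)$. Suppose that distinct gaps $\Delta_n$ converge to a chord and that their long chords never form a passage. These chords are then leaves $\hat f_n,\hat g_n$. After extraction, Lemma~\ref{limit} applies to both sequences, with the same limit and from the same side. So one transversal meets both $f_n$ and $g_n$ for $n$ large.

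If it met them at distinct points, a non-singular leaf through an intermediate point would separate them. Its chord would then cross the interior of $\Delta_n$, which is impossible. So $f_n$ and $g_n$ are two faces of a singular leaf $T$ with a common edge. Then $\Delta_n=\Sigma(T)$ and its long chords are paired, a contradiction.
\end{proof}

\section{From pre-lamination to foliation}

The aim of this section is the following result.

\begin{proposition}\label{existence}
Let $L$ satisfy (P1)--(P4), and fix an admissible system of spines. There is a foliation of the disc with end pre-lamination $L$ and with these spines.
\end{proposition}

If $L$ has no gap, its leaves fill $D$ by (P2) and form a non-singular foliation. In that case only (C1)--(C3) need checking, which is done at the end of the section.

Otherwise we enumerate the gaps as $\Delta_0,\Delta_1,\dots$ and fix a point $o$ in the interior of $\Delta_0$. A segment is \emph{radial} if it lies on a half-line issued from $o$. No chord of $\Lb$ contains $o$, so these chords are transverse to the radial segments.

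\subsection{Ties}

We first cut each gap into compact convex sets, called \emph{ties}, which will be collapsed to points.

Let $\Delta$ be a shell with root $r$. Choose a homeomorphism $\varphi$ from $\bar r$ onto the closed arc $\partial\Delta\setminus r$, fixing the two endpoints. The ties of $\Delta$ are the segments $[x,\varphi(x)]$.

Let $\Sigma$ be a star with spine $T$. Orient each boundary chord $s$ with $\Sigma$ on its left, and each face with $T$ on its left. Choose an orientation preserving homeomorphism $\pi_s$ from $s$ onto its face. The tie \emph{over} $y\in T$ is the convex hull of the points $\pi_s^{-1}(y)$, taken over the faces containing $y$. It is a segment if $y$ is inside an edge, and a $k$-gon if $y$ is a vertex of valence $k$. The points of $\Sigma\cap S^1$ are also ties.

\begin{lemma}\label{ties}
The ties partition each gap, and the relation of lying in the same tie is closed in that gap. In a star, the ties over points converging to an end of $T$ shrink to a point of $S^1$.
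\end{lemma}

\begin{proof}
In a shell, the ties have unlinked endpoints, vary continuously, and degenerate at both ends of $r$. So they sweep out the shell.

In a star, let $y$ be inside an edge. Its tie cuts $\partial\Sigma$ into two arcs. The labelling of the faces preserves the cyclic order, so a point $x$ of a boundary chord $s$ lies in one arc or the other according to the component of $T\setminus\{y\}$ containing $\pi_s(x)$. Hence distinct ties are disjoint. The ties over a segment of an edge sweep out the part of $\Sigma$ between the ties over its endpoints.

Now let $y$ go to infinity along a ray of $T$. The closed arcs of $\partial\Sigma$ beyond its tie are nested, and their intersection contains no point of a boundary chord. This intersection is a connected subset of the nowhere dense set $\Sigma\cap S^1$, hence a point. So the parts of $\Sigma$ beyond these ties shrink to that point.

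It follows that the ties cover $\Sigma\cap D$. Otherwise, starting at a vertex and always moving towards an uncovered point, we would follow a ray of $T$ with that point beyond all its ties. Finally, every sequence in $T$ has a subsequence converging to a point or to an end of $T$. This shows that the relation is closed.
\end{proof}

The next lemma is where (P4) and admissibility are used.

\begin{lemma}\label{radial}
The maps $\varphi$ and $\pi_s$ can be chosen so that:
\begin{itemize}
\item[(a)] the largest diameter of a tie of $\Delta_j$ tends to $0$ as $j\to\infty$;
\item[(b)] for every compact set $C\subset D$ and all but finitely many $j$, each tie of $\Delta_j$ meeting $C$ is a radial segment joining two boundary chords.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\geq1$, let $v_j$ be the boundary chord of $\Delta_j$ facing $o$, and let $w_j$ be a longest one among the others. If $j=0$, or if $v_j$ and $w_j$ do not form a passage, choose the maps arbitrarily.

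Otherwise, let $w'_j\subset w_j$ be the compact segment with the same midpoint and with $\frac{j}{j+1}$ times the length. Let $v'_j\subset v_j$ be its radial projection. Choose the maps so that the radial segments from $v'_j$ to $w'_j$ are ties. In a shell, this prescribes $\varphi$ on a compact segment of the root. In a star, it suffices to send $v'_j$ and $w'_j$, compatibly, onto one segment of the edge common to their faces. In both cases the prescription respects the orientations.

Suppose that (a) or (b) fails along a sequence of gaps. We may assume that this sequence converges. The limit cannot be a point of $S^1$, so it is the closure of a chord $\gamma$, and $o\notin\gamma$. For $j$ large, the long chords are $v_j$ and $w_j$, and they form a passage by $(*)$. Both $v'_j$ and $w'_j$ converge to $\bar\gamma$, so the radial ties between them have lengths tending to $0$. The other ties lie in the two remaining pieces of $\Delta_j$, which shrink to the endpoints of $\gamma$. So (a) and (b) hold along the sequence, a contradiction.
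\end{proof}

\subsection{The quotient disc}

Let $\sim$ be the equivalence relation on the sphere $\RR^2\cup\{\infty\}$ generated by the ties. If a point of $D$ lies in two gaps, it lies on a leaf bounding both, and one of them is a shell by (P3). The tie of this shell through the point ends on the root, at a point which lies in no other gap. Using (P2), we find that the classes in $\Db$ are of two types.
\begin{itemize}
\item[(i)] A \emph{core}, which is either a point of a leaf bounding no star, or a tie of a star contained in $D$. Wherever the core meets a leaf, one tie is attached to it in each shell bounded by that leaf.
\item[(ii)] A point of $S^1$, together with the ties of shells which end there.
\end{itemize}
A class meets each gap in at most one tie, and each chord of $\Lb$ in at most one point.

By Lemmas~\ref{ties} and~\ref{radial}(a), the relation of being equal or in a common tie is closed. Equivalent points are joined by a chain of at most three ties, so $\sim$ is closed too, by compactness. The classes are therefore compact. They are contractible, so they do not separate the sphere.

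Moore's theorem \cite{Mo} states that the quotient of $S^2$ by a closed equivalence relation is homeomorphic to $S^2$, provided that every class is connected with non-empty connected complement. It applies here. The circle $S^1$ embeds in the quotient. The two components of its complement are the images of the outside of $\Db$ and of the union of the classes of type (i). By the Schoenflies theorem, we may view the quotient map on $\Db$ as a map
\[
q\colon\Db\to\Db
\]
which is the identity on $S^1$, and for which $q^{-1}(D)$ is the union of the classes of type (i).

\subsection{The foliation}

We now build charts for the images of the leaves.

\begin{lemma}\label{halfbox}
Let $\gamma\in\Lb$ be accumulated by leaves on a given side, and let $\gamma_0\subset\gamma\cap q^{-1}(D)$ be a compact segment. There is a leaf $m$ on that side such that the union $B$ of the radial segments from $\gamma_0$ to $m$ has the following properties. The set $B\setminus\gamma_0$ is a union of classes. The image $q(B)$ is a half-box with bottom $q(\gamma_0)$, whose other plaques are the images of the intersections of $B$ with leaves of $L$.
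\end{lemma}

\begin{proof}
First take any leaf $m$ close to $\gamma$. Then $B$ lies in a fixed compact subset of $D$. A chord of $\Lb$ between $\gamma$ and $m$ either separates them or stays near an endpoint of $\gamma$. So each chord of $\Lb$ which meets $B$ crosses all the radial segments of $B$.

Every gap on the given side is separated from $\gamma$ by a leaf. So we may assume that none of the finitely many exceptions in Lemma~\ref{radial}(b) lies between $\gamma$ and $m$. Then each class meets $B$ in a point or in a radial segment, if at all. No point of $B\setminus\gamma_0$ is equivalent to a point of $\gamma_0$.

Fix one radial segment $\rho$ of $B$. The map $q|_\rho$ is non-constant and has connected fibres, so $q(\rho)$ is an arc. Each gap accounts for at most one point of this arc. So some interior point of $\rho$ lies in no gap. By (P2), it lies on a leaf which bounds no gap. Replace $m$ by that leaf, and shorten $\rho$ accordingly. Now $B\setminus\gamma_0$ is a union of classes.

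For $x\in B$, choose $y\in\rho$ on the same chord of $\Lb$ as $x$, or in the same gap. Map $x$ to
\[
\bigl(\text{radial projection of $x$ on }\gamma_0,\ q(y)\bigr)\in\gamma_0\times q(\rho).
\]
This map is well defined and onto. It is continuous, because a limit of distinct chords or gaps meeting $B$ is a chord of $\Lb$. Its fibres are the intersections of the classes with $B$. It therefore identifies $q(B)$ with $\gamma_0\times q(\rho)$.

Each gap between $\gamma$ and $m$ which meets $B$ does so between two boundary chords, at least one of which is a leaf. This gives the description of the plaques.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
Every class of type (i) has a unique core. So $D$ is partitioned by the sets $q(m)$, for the leaves $m$ bounding no star, and the sets $q(\Sigma\cap D)$, for the stars $\Sigma$. Each $q(m)$ is a properly embedded line with the same endpoints as $m$. By Lemma~\ref{ties}, each $q(\Sigma\cap D)$ is a properly embedded copy of the spine of $\Sigma$. Its faces are the images of the boundary chords. We show that these sets are the leaves of a prong foliation.

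Let $Z$ be a class of type (i). An \emph{exit} of $Z$ is a leaf $s$ meeting the core, together with a side of $s$ on which it does not bound a star. The number $k$ of exits is $2$, unless the core lies over a vertex, in which case it is the valence.

Choose a small compact neighbourhood of the core in its leaf, or of the corresponding point in the spine. For each exit, it determines a compact segment $s_0\subset s$. If $s$ is accumulated on the side of the exit, put $\gamma_0=s_0$. Otherwise $s$ bounds a shell on that side, and we put $\gamma_0=\varphi^{-1}(s_0)$. This segment lies in the root, which is accumulated from outside the shell. In both cases Lemma~\ref{halfbox} gives a half-box $q(B)$ with bottom $q(s_0)$.

The $k$ sets $B\setminus\gamma_0$ are unions of classes, and they lie in the pairwise disjoint sides given by the exits. So the half-boxes meet only along their bottoms, and they form a $k$-prong box. The preimage of this box is a neighbourhood of $Z$. As $q$ is a closed map, the box is a neighbourhood of $q(Z)$. Its plaques are its intersections with the sets of our partition. We have thus obtained a prong foliation $\FF$.

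It remains to check (C1)--(C3). We have seen that (C1) holds, and (C2) follows from (P1). Let $I$ be a non-empty open arc. Suppose that a leaf of $L$ has both endpoints in $I$. Then one side of the corresponding line has its arc in $I$, and that side contains uncountably many non-singular leaves.

Suppose that no leaf has both endpoints in $I$. Each $\theta\in I$ is a limit of endpoints of leaves, whose other endpoints lie outside $I$. So $\theta$ is an endpoint of a chord of $\Lb$. All but countably many of these chords are leaves bounding no gap. In both cases (C3) holds. By construction, $L_\FF=L$ and the spines are the given ones.
\end{proof}

\section{Foliations with the same spines}

In this section $\FF$ and $\FF'$ are foliations of the disc with the same end pre-lamination $L$ and the same spines. We prove the following.

\begin{proposition}\label{uniqueness}
Some homeomorphism of $\Db$, equal to the identity on $S^1$, maps $\FF$ to $\FF'$.
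\end{proposition}

\subsection{Matching the strands}

To each line $f$ of $\FF$ corresponds the line $f'$ of $\FF'$ with the same chord. By Proposition~\ref{necessary}, this matches the non-singular leaves. The spines match the edges. We get a bijection $e\mapsto e'$ between strands, which also matches their orientations and their sides.

\begin{lemma}\label{between}
Let $\sigma$ be a compact transversal from a strand $e_0$ to a strand $e_1$. Let $f_i\supset e_i$ be the line having the other strand in a free side. The strands meeting the interior of $\sigma$ are:
\begin{itemize}
\item the non-singular leaves whose chord separates $\hat f_0$ from $\hat f_1$;
\item the edges for which the chords of both faces separate $\hat f_0$ from $\hat f_1$.
\end{itemize}
They are met in the order of their chords. In particular, given two transversals, the points of the first whose strand meets the second form an interval.
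\end{lemma}

\begin{proof}
The arc $\sigma$ meets each leaf at most once. So a line meeting its interior separates $f_0$ from $f_1$, and the order of the intersection points is the order of separation. Conversely, a line whose chord separates $\hat f_0$ from $\hat f_1$ meets $\sigma$. If both faces of an edge meet $\sigma$, they do so at the same point, which lies on their common edge.
\end{proof}

Call the strip of an open transversal $\sigma$ \emph{good} if the corresponding strands of $\FF'$ form the strip of an open transversal $\sigma'$, and if the induced bijection $\sigma\to\sigma'$ is a homeomorphism. The strip of an open subinterval of $\sigma$ is then good too.

\begin{lemma}\label{good}
Every strand lies in a good strip.
\end{lemma}

\begin{proof}
Take transversals $\sigma$ through $e$ and $\sigma'$ through $e'$, and work on each side of $e$ in turn. Let $f\supset e$ be the line for which this side is free. Take non-singular leaves $a_n$ meeting $\sigma$ on that side, at points tending monotonously to $e$.

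Apply Lemma~\ref{limit} to $(a_n)$ and to $(a'_n)$, obtaining sets $W$ and $W'$. By item~1, the chords of the lines in the frontier depend only on $L$. Since $f\subset\partial W$, we get $f'\subset\partial W'$. By item~2, $a'_n$ meets $\sigma'$ for some $n$. Cut $\sigma$ at $a_n$ and $\sigma'$ at $a'_n$. By Lemma~\ref{between}, the correspondence between the remaining arcs is an order preserving bijection, hence a homeomorphism.
\end{proof}

Let $U$ be a union of good strips, and let $U'$ be the union of the corresponding strands. A \emph{conjugacy} on $U$ is a homeomorphism $U\to U'$ sending each oriented strand $e$ to $e'$.

Every good strip carries a conjugacy. Indeed, orient its strands so that $\sigma$ crosses them from right to left. This condition can be read on the chords, so it also holds for the corresponding strands and $\sigma'$. It then suffices to use (F3).

\subsection{Adding one strand}

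\begin{lemma}\label{add}
Let $U$ be a finite union of good strips. Let $e\not\subset U$ be a strand crossed by an open transversal $\sigma$ with $\sigma\setminus e\subset U$. Given a conjugacy $h$ on $U$ and a compact set $K\subset U$, there is a conjugacy on $U\cup e$ which equals $h$ on $K$.
\end{lemma}

\begin{proof}
We may assume that the strip of $\sigma$ is good. Fix a homeomorphism $\eta\colon e\to e'$ respecting the orientations. We modify $h$ on one side of $e$ so that it extends by $\eta$ from that side.

Parametrize this half of $\sigma$ by $t\geq0$, and let $a_t$ be the strand through $\sigma(t)$. Put $S=\bigcup_{0<t\leq\delta}a_t$, and let $S'$ be the corresponding set for $\FF'$. We will decrease $\delta>0$ finitely many times.

\emph{The frontier of $S$.} By Lemma~\ref{between}, for $\delta$ small, each of the finitely many strips forming $U$ contains either all or none of the $a_t$ with $0<t\leq\delta$. So a point of $U$ which is a limit of points of $a_{t_n}$, with $t_n\to t\in(0,\delta]$, lies on $a_t$. The limits with $t_n\to0$ lie in $\partial W$, where $W$ is given by Lemma~\ref{limit} for a sequence of non-singular leaves $a_t$ with $t$ decreasing to $0$.

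By Lemmas~\ref{limit} and~\ref{between}, a transversal entering $W$ from $\partial W$ meets every $a_t$ with $t$ small, at points tending to its starting point. As a transversal meets $a_t$ at most once, a strip contains at most one strand of $\partial W$. So $\partial W\cap(U\cup e)$ consists of finitely many strands $e_0=e,e_1,\dots,e_r$. By Lemma~\ref{limit}(1), the analogous strands for $\FF'$ are $e'_0,\dots,e'_r$.

By (F3), for $\delta$ small there are homeomorphisms
\[
\iota_i\colon\RR\times[0,\delta]\to e_i\cup S
\]
sending $\RR\times\{0\}$ to $e_i$ and $\RR\times\{t\}$ to $a_t$. We choose them so that they all give $a_t$ the same orientation. For $i\geq1$ put $\iota'_i=h\circ\iota_i$. Choose a similar parametrization $\iota'_0$ of $e'\cup S'$, with $\iota'_0=\eta\circ\iota_0$ on $\RR\times\{0\}$.

\emph{The order along $a_t$.} For fixed $R$ and small $t$, the arcs $\iota_i([-R,R]\times\{t\})$ are disjoint. Their order along $a_t$ does not depend on $t$, so we may read it on a non-singular $a_t$.

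If $e_i$ and $e_j$ lie on the same face, it is their order along that face, as one sees in a half-box. Suppose that they lie on different lines of $\partial W$. Take short transversals from $a_t$ to $e_i$ and to $e_j$, and prolong them beyond these lines up to $S^1$. We get disjoint arcs on one side of $a_t$. So the order is that of the chords of the two lines along the boundary of the shell.

In both cases the order depends only on $L$ and the spines. It is therefore the same for $\FF'$.

\emph{The modification.} Choose a continuous function $R(t)>0$ which tends slowly to $+\infty$ as $t\to0$. For $\delta$ small, the arcs
\[
A_i(t)=\iota_i\bigl([-R(t),R(t)]\times\{t\}\bigr)
\]
are disjoint, the analogous arcs $A'_i(t)$ are disjoint, and the two families come in the same order. Since $K$ is compact in $U$, we may also assume that $K\cap a_t\subset A_1(t)\cup\dots\cup A_r(t)$ for $0<t\leq\delta$.

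Use $\iota_0$ and $\iota'_0$ as coordinates on $S$ and $S'$. Define $h_1\colon S\to S'$ to be $\iota'_i\circ\iota_i^{-1}$ on each $A_i(t)$, affine on the intervals between these arcs, and a translation on the two unbounded intervals. Let $\lambda\colon(0,\delta]\to[0,1]$ be continuous, equal to $0$ near $0$ and to $1$ near $\delta$. On $a_t$, replace $h$ by
\[
(1-\lambda(t))\,h_1+\lambda(t)\,h .
\]
This is an increasing homeomorphism from $a_t$ to $a'_t$. Outside $S$ we keep $h$.

The new map equals $h$ near $a_\delta$, and on the arcs $A_i(t)$ with $i\geq1$. So it equals $h$ on $K$ and near the frontier of $S$ in $U$, and it is continuous on $U$. Near any point of $e$, on the given side, it equals $\iota'_0\circ\iota_0^{-1}$. So it extends by $\eta$.

Now do the same on the other side of $e$. The second modification takes place in a strip disjoint from $S$. The result is a continuous bijection between the open sets $U\cup e$ and $U'\cup e'$, hence a homeomorphism by invariance of domain.
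\end{proof}

\subsection{The conjugacy}

\begin{proof}[Proof of Proposition~\ref{uniqueness}]
Cover $D\setminus\Sing(\FF)$ by good strips $V_1,V_2,\dots$, and put $U_n=V_1\cup\dots\cup V_n$. Let $h_n$ be a conjugacy on $U_n$, and let $K_n\subset U_n$ be compact.

By Lemma~\ref{between}, $U_n$ meets the transversal of $V_{n+1}$ in finitely many open intervals. The rest of this transversal is a disjoint union of finitely many open intervals and finitely many points. Extend $h_n$ by arbitrary conjugacies on the strips of these last intervals. Then add the remaining strands one at a time, using Lemma~\ref{add}. We obtain a conjugacy $h_{n+1}$ on $U_{n+1}$ which equals $h_n$ on $K_n$.

Choose the $K_n$ inductively and increasing. Take them so large that every compact subset of $D\setminus\Sing(\FF)$ lies in some $K_n$, and every compact subset of $D\setminus\Sing(\FF')$ lies in some $h_n(K_n)$. The $h_n$ and their inverses then stabilize on compact sets. Their limit is a conjugacy $h\colon D\setminus\Sing(\FF)\to D\setminus\Sing(\FF')$.

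Both surfaces are complements of compact totally disconnected subsets of the sphere $\Db/S^1$. This sphere is their end compactification, so $h$ extends to a homeomorphism of it. The extension sends each singular point to the corresponding one, because $h$ matches the oriented edges issued from them. Thus $h$ is a homeomorphism of $D$ mapping $\FF$ to $\FF'$.

Finally, suppose that $x_n\to\theta\in S^1$ and $h(x_n)\to\theta'\neq\theta$. Choose three disjoint rays of non-singular leaves, ending at points $\alpha,\beta,\omega$, such that $\{\alpha,\beta\}$ separates $\theta'$ from both $\theta$ and $\omega$. Join the first two rays into a properly embedded line $c$. For $n$ large, $x_n$ lies on the same side of $c$ as the tail of the third ray.

The images of the three rays still end at $\alpha,\beta,\omega$. So $h(x_n)$ lies on the side of $h(c)$ adjacent to $\omega$, and cannot converge to $\theta'$. This contradiction shows that $h$ extends by the identity on $S^1$.
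\end{proof}

\subsection{Proof of Theorems~\ref{A} and~\ref{B}, and of Corollary~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{A}]
The conditions are necessary by Proposition~\ref{necessary}. Conversely, use Lemma~\ref{trivalent} to choose, for each star, a trivalent spine pairing two longest boundary chords. This system is admissible by Lemma~\ref{thin}, so Proposition~\ref{existence} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A homeomorphism of $\Db$ equal to the identity on $S^1$ preserves the orientation and the endpoints of the lines. So it preserves the spines. The map of the statement is thus well defined, and its values are admissible by Proposition~\ref{necessary}. It is onto by Proposition~\ref{existence}, and one-to-one by Proposition~\ref{uniqueness}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The only spine of a triangle is the tripod. Suppose that a star has four boundary chords $s_1,s_2,s_3,s_4$, in cyclic order. By Lemma~\ref{trivalent}, one spine pairs $s_1$ with $s_3$ and another pairs $s_2$ with $s_4$. They differ, because an edge common to the faces $s_1$ and $s_3$ separates the face $s_2$ from the face $s_4$ in the tree. Changing one spine preserves admissibility, so item~1 follows.

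A planar tree has finitely many vertices if and only if it has finitely many faces. This gives item~2.

A star has a spine with a single vertex if and only if it has finitely many boundary chords. This spine is then unique, and it pairs exactly the consecutive chords. This gives item~3.
\end{proof}

\section{An action which does not extend}

In this section we prove Theorem~\ref{Dthm}. Two commuting groups will permute the boundary chords of two different shells. In any extension, this forces two paths in the disc to be disjoint although their endpoints are linked.

\subsection{The example}

Let $\Gamma$ be a non-trivial, finitely generated, perfect and left-orderable group. Such groups exist by Bergman \cite{Be}. Choose disjoint open intervals $(I_n)_{n\in\Gamma}$ in $[0,1]$, ordered as $\Gamma$ and with dense union. Left multiplication gives an action of $\Gamma$ on $[0,1]$ by increasing homeomorphisms, affine on each $I_n$.

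Put $A=\ZZ[\frac12]$ and
\[
Y=\{(t,u)\in\RR\times[-1,1]\ :\ u=0\text{ if }t\notin A\}.
\]
With the lexicographic order, $Y$ is order isomorphic to $\RR$. Glue $\RR$ and $Y$ at their ends $\pm\infty$, and identify the resulting circle with $S^1$. Let $L$ consist of:
\begin{itemize}
\item the chords $\ell_t$ from $t\in\RR$ to $(t,0)\in Y$;
\item the chords from $(a,\varepsilon u)$ to $(a,\varepsilon v)$, where $a\in A$, $\varepsilon=\pm1$, and $u<v$ lie in some $\overline{I_n}$ and are symmetric about its midpoint.
\end{itemize}

Each $a\in A$ gives two shells $\Delta_a^\pm$. The root of $\Delta_a^\pm$ joins $a$ to $(a,\pm1)$. Its other boundary chords are $\ell_a$ and one chord for each $I_n$. There are no other complementary regions, and (P1)--(P3) are clear. The arcs $\{a\}\times[-1,1]$ are disjoint, so their diameters tend to $0$, which gives (P4). By Theorem~\ref{A}, $L=L_\FF$ for some foliation $\FF$. It is non-singular since $L$ has no star.

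Let $\Gamma_a^\pm$ be the copy of $\Gamma$ acting on $\{(a,\pm u):0\leq u\leq1\}$ through the coordinate $u$, and trivially on the rest of the circle. The maps $t\mapsto2t$ and $t\mapsto t+1$ act on $\RR$ and on the first coordinate of $Y$. Let $G$ be the group generated by these two maps, $\Gamma_0^+$ and $\Gamma_0^-$. It is finitely generated and preserves $L$.

We will only use the commuting subgroups
\[
M=\Gamma_0^+,\qquad N=\Gamma_1^-,
\]
and the elements $g(t)=2t$ and $h(t)=2t-1$. The element $g$ commutes with $M$ and preserves each boundary chord of $\Delta_0^+$. Likewise, $h$ commutes with $N$ and preserves each boundary chord of $\Delta_1^-$.

\subsection{Commuting perfect groups}

We start with a standard fact about actions on the line. See \cite[Chapter 2]{Na} for the results on minimal sets and for H\"older's theorem.

\begin{lemma}\label{perfect}
If two commuting finitely generated perfect groups act on $\RR$ by increasing homeomorphisms, then one of them has a global fixed point.
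\end{lemma}

\begin{proof}
Suppose that the first has none. Being finitely generated, it has a minimal non-empty closed invariant set. This set is not discrete, since otherwise the group would map onto $\ZZ$. It is therefore the unique minimal set, and the second group preserves it.

Collapsing the closures of its complementary intervals gives a line on which the first group acts minimally. An element of the second group which fixes a point of this line acts trivially on it. By H\"older's theorem, the second group acts on this line through an abelian group, hence trivially. So it fixes the endpoints of every fibre of the collapse.
\end{proof}

Assume from now on that the action of $G$ extends to $\Db$ and preserves $\FF$. Let $f_t$ be the leaf with chord $\ell_t$, and put $P=\bigcup_t f_t$. By Lemmas~\ref{limit} and~\ref{between}, $P$ is open and $t$ is a continuous transverse coordinate on it. The groups $M$ and $N$ preserve each $f_t$ and its orientation.

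Let $\Omega_N$ be the open set of points of $P$ moved by some element of $N$. For $x\in\Omega_N$, let $J_N(x)$ be the component of $x$ in the intersection of $\Omega_N$ with its leaf. Put
\[
E_N=\{x\in\Omega_N\ :\ M\text{ does not preserve }J_N(x)\}.
\]
Define $\Omega_M$, $J_M$ and $E_M$ by exchanging the two groups.

\begin{lemma}\label{clopen}
The set $\Omega_M\cap\Omega_N$ is the disjoint union of $E_M$ and $E_N$. Moreover $E_N$ is open and closed in $\Omega_N$, and $E_M$ is open and closed in $\Omega_M$.
\end{lemma}

\begin{proof}
The group $M$ permutes the intervals $J_N$. So $x\in\Omega_N\setminus E_N$ if and only if $mx\in J_N(x)$ for each $m$ in a finite generating set of $M$. This condition is open, because the compact leaf segment from $x$ to $mx$ lies in a box contained in $\Omega_N$. Thus $E_N$ is closed in $\Omega_N$. Similarly $E_M$ is closed in $\Omega_M$. Clearly both sets lie in $\Omega_M\cap\Omega_N$.

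Let $x\in\Omega_M\cap\Omega_N$. If $M$ preserves $J_N(x)$, it fixes its endpoints, so $J_M(x)\subset J_N(x)$. Hence if $x$ were in neither $E_M$ nor $E_N$, we would have $J_M(x)=J_N(x)$, contradicting Lemma~\ref{perfect}.

If $x\in E_N$, then $J_M(x)$ contains an endpoint of $J_N(x)$. This point is fixed by $N$, so $N$ preserves $J_M(x)$, and $x\notin E_M$. This proves the first assertion. Finally $E_N=(\Omega_M\cap\Omega_N)\setminus E_M$ is open, and so is $E_M$ by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{Dthm}}

\begin{proof}
Let $s\neq f_1$ be a leaf whose chord bounds $\Delta_1^-$. Consider the half-boxes with bottom in $s$, on the side of the shell. By Lemmas~\ref{limit} and~\ref{between}, if such a half-box is thin enough, its other plaques lie in leaves $f_t$ with $t<1$ close to $1$. A non-trivial element of $N$ maps $s$ to another leaf. So these plaques lie in $\Omega_N$ if the half-box is thin enough. As $s$ is connected, they all lie in one component $U$ of $\Omega_N\cap\{t<1\}$.

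The element $h$ preserves $\Omega_N$, the set $\{t<1\}$, the leaf $s$ and its sides. So $h(U)=U$. Iterating $h$, we see that $U$ contains points with $t<0$.

We claim that $U\cap E_N=\emptyset$. The group $M$ preserves $s$ and its sides. Fix $p\in s$. Take a thin half-box as above whose bottom contains, in its interior, $p$ and its images under the generators of $M$. For $x$ in this half-box, close to $p$ and off the bottom, each generator sends $x$ into its own plaque, which lies in $J_N(x)$. So $x\in U\setminus E_N$. As $U$ is connected, the claim follows from Lemma~\ref{clopen}.

Symmetrically, let $s'\neq f_0$ be a leaf whose chord bounds $\Delta_0^+$. Using $g$, we get a component $V$ of $\Omega_M\cap\{t>0\}$ which is adjacent to $s'$, contains points with $t>1$, and is disjoint from $E_M$. Since $U\cap V\subset E_M\cup E_N$, we conclude that $U\cap V=\emptyset$.

Take a path starting on $s$, running in $U$, and stopped when it first reaches $f_0$. Take also a path starting on $s'$, running in $V$, and stopped when it first reaches $f_1$. These paths are disjoint. Apart from their endpoints they lie in $\{0<t<1\}$, hence in the region of $D$ bounded by the four leaves $f_0,s',s,f_1$.

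The closure of this region in $\Db$ is a disc, and the four leaves appear on its boundary in the cyclic order $f_0,s',s,f_1$. So a path from $s$ to $f_0$ must meet a path from $s'$ to $f_1$. This contradiction ends the proof.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} T. Barthelm\'e, C. Bonatti and K. Mann, \emph{Completing prelaminations}, arXiv:2406.18917.

\bibitem[Be]{Be} G. M. Bergman, \emph{Right orderable groups that are not locally indicable}, Pacific J. Math. 147 (1991), 243--248.

\bibitem[Bo]{Bo} C. Bonatti, \emph{Action on the circle at infinity of foliations of $\RR^2$}, arXiv:2301.04530.

\bibitem[BM]{BM} C. Bonatti and T. Marty, \emph{From pre-lamination to foliated plane}, arXiv:2512.01751.

\bibitem[Boo]{Boo} W. M. Boothby, \emph{The topology of regular curve families with multiple saddle points}, Amer. J. Math. 73 (1951), 405--438.

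\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[GK]{GK} D. Gabai and W. H. Kazez, \emph{Order trees and laminations of the plane}, Math. Res. Lett. 4 (1997), 603--616.

\bibitem[HR]{HR} A. Haefliger and G. Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan}, Enseign. Math. (2) 3 (1957), 107--125.

\bibitem[Ka]{Ka} W. Kaplan, \emph{Regular curve-families filling the plane, I and II}, Duke Math. J. 7 (1940), 154--185, and 8 (1941), 11--46.

\bibitem[Ma]{Ma} J. N. Mather, \emph{Foliations of surfaces I: an ideal boundary}, Ann. Inst. Fourier 32 (1982), 235--261.

\bibitem[Mo]{Mo} R. L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. 27 (1925), 416--428.

\bibitem[Na]{Na} A. Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

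\bibitem[SS]{SS} N. Sagman and D. \v{S}ari\'c, \emph{Holomorphic realizations of pairs of foliations on Riemann surfaces}, arXiv:2609.12217.

\end{thebibliography}

\end{document}
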